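# A short proof that the periplectic supergroup has four blocks in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marko and Zubkov proved that the periplectic supergroup $\mathbf P(n)$ has exactly four blocks over a field of characteristic $p>2$. We give a short proof, uniform in $n$ and $p$. It consists of two primitive vectors in a Kac module, each obtained by applying one root vector to the generator, and one induction along the simple roots of $\mathrm{GL}_n$.

## 1. Introduction

Let $\Bbbk$ be any field of characteristic $p>2$ and let $n\ge1$. The periplectic supergroup $G=\mathbf P(n)\subset \mathbf{GL}(n|n)$ is the stabiliser of a nondegenerate odd symmetric form on $\Bbbk^{n|n}$.

A *module* means a finite-dimensional $G$-supermodule, and morphisms preserve parity. The *blocks* are the classes of the smallest equivalence relation on simple modules that identifies any two composition factors of an indecomposable module.

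A weight $\lambda\in\mathbb Z^n$ is *dominant* if $\lambda_1\ge\dots\ge\lambda_n$. Its *degree* is $|\lambda|=\sum_i\lambda_i$. The simple modules $L^s(\lambda)$ are indexed by a dominant highest weight $\lambda$ and the parity $s\in\mathbb Z/2$ of the highest weight vector (see [Sh1], or Lemma 1 below). Our conventions are those of [MZ].

**Theorem** (Marko–Zubkov [MZ, Theorem 7.3]). *The modules $L^s(\lambda)$ and $L^t(\mu)$ lie in the same block if and only if*
$$|\lambda|+2s\equiv|\mu|+2t \pmod 4 .$$
*Thus $\mathbf P(n)$ has exactly four blocks. They are represented by $L^s(0,\dots,0)$ and $L^s(0,\dots,0,-1)$ for $s=0,1$.*

### Previous work

In characteristic zero the blocks were studied by Chen [Ch] and determined by Balagović et al. [B+, Theorem 9.1.2]: there are $2(n+1)$ of them. Chen and Coulembier [CC] determined the blocks of category $\mathcal O$. Shibata's recent results on typical blocks in odd characteristic [Sh2] assume that the odd roots come in opposite pairs, which excludes $\mathbf P(n)$.

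The only earlier proof of the Theorem that I know is that of [MZ]; descriptions and numbering here refer to its arXiv version. That proof uses good filtrations to link $\lambda$ to certain weights of degree $|\lambda|+2$, provided that the Weyl module of $\mathrm{GL}_n$ with highest weight $\lambda$ is simple. It combines these links with Donkin's description of the blocks of $\mathrm{GL}_n$. The simplicity hypothesis must be checked along every chain of links, using Jantzen's criterion. This leads to a long case analysis depending on $n$ and $p$ [MZ, §§3–7].

### What is new

The contribution of this note is the proof. We show that the following two links already generate everything:

* **(A)** $\lambda\sim\lambda+2\varepsilon_1$ for every dominant $\lambda$;
* **(B)** $\lambda\sim\lambda-\alpha_i$ for every dominant $\lambda$ such that $\lambda_i-\lambda_{i+1}$ is a positive multiple of $p$.

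Here $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\mathbb Z^n$, $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $1\le i<n$, and $\sim$ means "in the same block up to parity".

Link (A) needs no simplicity hypothesis, so it can be iterated until (B) applies with $i=1$. This produces a new link valid for all $\lambda$, which can be iterated until (B) applies with $i=2$, and so on (Lemma 3). The proof does not use Donkin's theorem, the linkage principle, Jantzen's criterion, good filtrations, the characteristic zero classification, or any result of [MZ].

Several ingredients have precedents. The modules $K^s(\lambda)$ below are modular versions of the thick Kac modules of [B+]. Links by $2\varepsilon_j$ appear in characteristic zero in [Ch, CC], and under the simplicity hypothesis in [MZ, Proposition 2.3]. Link (B) is a classical $\mathrm{SL}_2$ computation. The easy "only if" half of the Theorem is proved as in [MZ, §7].

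## 2. Standard background

The even subgroup of $G$ is $G_0=\mathrm{GL}_n$, embedded by $X\mapsto\operatorname{diag}(X,(X^{\mathsf T})^{-1})$. Let $N\subset G_0$ be the subgroup scheme of upper unitriangular matrices. Weights are taken with respect to the diagonal torus. We write $\mu\le\lambda$ if $\lambda-\mu$ is a nonnegative integer combination of the $\alpha_i$. Note that this forces $|\mu|=|\lambda|$.

The Lie superalgebra of $G$ is
$$\mathfrak g=\left\{\begin{pmatrix}A&B\\ C&-A^{\mathsf T}\end{pmatrix}: B=B^{\mathsf T},\ C=-C^{\mathsf T}\right\}=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1 ,$$
where the three summands correspond to $C$, $A$, $B$ respectively. The subalgebras $\mathfrak g_{\pm1}$ are odd, abelian and $G_0$-stable. Their weights are
$$\varepsilon_a+\varepsilon_b\ \ (a\le b)\quad\text{for }\mathfrak g_1,\qquad\qquad -\varepsilon_a-\varepsilon_b\ \ (a<b)\quad\text{for }\mathfrak g_{-1}.$$

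We use two foundational facts.

**Modules.** A module is the same as a finite-dimensional superspace $M$ with a rational parity-preserving $G_0$-action and a $\mathfrak g$-action, such that $\mathfrak g\otimes M\to M$ is $G_0$-equivariant and $\mathfrak g_0$ acts by the differential of the $G_0$-action. Morphisms are the even linear maps commuting with both actions. This follows from the equivalence between algebraic supergroups and Harish-Chandra pairs, valid over any field of characteristic $\neq2$ [Ma, Theorem 29].

**Weyl modules** [Ja, II.2.13 and II.5.11]. For dominant $\lambda$, the Weyl module $V(\lambda)$ of $\mathrm{GL}_n$ has the following properties.

* **(W1)** It is generated by an $N$-fixed vector $v$ that spans its $\lambda$-weight space, and all its weights are $\le\lambda$.
* **(W2)** If $w\ne0$ is an $N$-fixed weight vector in a $G_0$-module $M$, then its weight $\lambda$ is dominant, and there is a $G_0$-map $V(\lambda)\to M$ with $v\mapsto w$.
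* **(W3)** If $\lambda_i>\lambda_{i+1}$, then $f_iv\neq0$, where $f_i=E_{i+1,i}\in\mathfrak{gl}_n$. Indeed, $f_iv$ spans the $(\lambda-\alpha_i)$-weight space, which has the same dimension as in characteristic zero.

Place $V(\lambda)$ in parity $s$, let $\mathfrak g_{-1}$ act on it by zero, and form the *Kac module*
$$K^s(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_{-1})}V(\lambda)\;\cong\;\Lambda(\mathfrak g_1)\otimes V(\lambda).\tag{1}$$
The group $G_0$ acts diagonally, by the adjoint action on the first factor, and this makes $K^s(\lambda)$ a module. The isomorphism of $G_0$-modules in (1) is the PBW theorem. It holds also for $p=3$, since $[x,[x,x]]=0$ for every odd matrix $x$.

By (1), the part of $K^s(\lambda)$ of degree at most $|\lambda|$ is $V(\lambda)$. So (W1) gives:
$$\text{the $\lambda$-weight space of $K^s(\lambda)$ is $\Bbbk v$, and $K^s(\lambda)$ has no weight $>\lambda$.}\tag{2}$$

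Call a nonzero homogeneous weight vector *primitive* if it is fixed by $N$ and killed by $\mathfrak g_{-1}$. For completeness we recall the usual highest weight argument.

**Lemma 1.** *The module $K^s(\lambda)$ has a unique maximal submodule, so it is indecomposable and has a unique simple quotient $L^s(\lambda)$. A module containing a primitive vector of weight $\lambda$ and parity $s$ has $L^s(\lambda)$ as a composition factor. Every simple module is isomorphic to exactly one $L^s(\lambda)$.*

*Proof.* The vector $v$ generates $K^s(\lambda)$. By (2), every proper submodule therefore has zero $\lambda$-weight space, and so the sum of all proper submodules is proper.

Let $w\in M$ be primitive of weight $\lambda$ and parity $s$. The vectors killed by $\mathfrak g_{-1}$ form a $G_0$-submodule of $M$, so $\mathfrak g_{-1}$ kills the image of the map $V(\lambda)\to M$ in (W2). That map thus extends to a nonzero morphism $K^s(\lambda)\to M$, whose image has $L^s(\lambda)$ as a quotient.

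Every nonzero module has a primitive vector: take a homogeneous vector whose weight is maximal among the weights of least degree. Hence every simple module is some $L^s(\lambda)$. Finally, $\lambda$ is the largest weight of least degree in $L^s(\lambda)$, and $s$ is the parity of that weight space. ∎

For dominant weights, write $\lambda\sim\mu$ if $L^0(\lambda)$ lies in the same block as $L^0(\mu)$ or $L^1(\mu)$. The parity shift permutes the blocks and interchanges $L^0(\lambda)$ and $L^1(\lambda)$, so $\sim$ is an equivalence relation. By Lemma 1,
$$\text{if $K^0(\lambda)$ contains a primitive vector of weight $\mu$, then }\lambda\sim\mu.\tag{3}$$

## 3. Proof of the Theorem

**Lemma 2.** *The relation $\sim$ satisfies* (A) *and* (B).

*Proof.* By (3), it suffices to exhibit the corresponding primitive vectors in $K^0(\lambda)$.

(A) Let $y\in\mathfrak g_1$ be the element with $B=E_{11}$. It has weight $2\varepsilon_1$. It is fixed by $N$, because $XE_{11}X^{\mathsf T}=E_{11}$ for upper unitriangular $X$. Hence $yv$ is an $N$-fixed vector of weight $\lambda+2\varepsilon_1$, and it is nonzero by (1).

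If $z\in\mathfrak g_{-1}$ has weight $-\varepsilon_a-\varepsilon_b$ with $a<b$, then $zyv$ has weight
$$\lambda+(\varepsilon_1-\varepsilon_a)+(\varepsilon_1-\varepsilon_b).$$
This weight is $>\lambda$ because $b>1$. So $zyv=0$ by (2), and $yv$ is primitive.

(B) The vector $f_iv\in V(\lambda)$ has weight $\lambda-\alpha_i$, is nonzero by (W3), and is killed by $\mathfrak g_{-1}$. It is $N$-fixed provided that it is killed by the divided powers $E_{ab}^{(r)}$ for all $a<b$ and $r\ge1$.

The vector $E_{ab}^{(r)}f_iv$ has weight $\lambda-\alpha_i+r(\varepsilon_a-\varepsilon_b)$. By (W1) it vanishes unless $r=1$ and $(a,b)=(i,i+1)$. In that remaining case,
$$E_{i,i+1}f_iv=(\lambda_i-\lambda_{i+1})v=0,$$
since $p$ divides $\lambda_i-\lambda_{i+1}$. So $f_iv$ is primitive. ∎

**Lemma 3.** *Let $\sim$ be any equivalence relation on dominant weights that satisfies* (A) *and* (B). *Then $\lambda\sim\mu$ whenever $|\lambda|\equiv|\mu|\pmod 2$.*

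*Proof.* Call a dominant weight $\gamma$ a *period* if $\lambda\sim\lambda+\gamma$ for all dominant $\lambda$. Zero is a period, and sums of periods are periods. So the differences of periods form a subgroup $\Gamma\subseteq\mathbb Z^n$. Moreover,
$$\text{if $\lambda,\mu$ are dominant and $\lambda-\mu\in\Gamma$, then $\lambda\sim\mu$.}\tag{4}$$
Indeed, if $\lambda-\mu=\gamma-\gamma'$ with $\gamma,\gamma'$ periods, then $\lambda\sim\lambda+\gamma'=\mu+\gamma\sim\mu$.

The group of weights of even degree is generated by $2\varepsilon_1,\alpha_1,\dots,\alpha_{n-1}$, and $2\varepsilon_1\in\Gamma$ by (A). It therefore suffices to prove that $\alpha_i\in\Gamma$ for $1\le i<n$. We use induction on $i$.

Suppose that $\alpha_j\in\Gamma$ for all $j<i$. The dominant weight
$$\delta=2(\varepsilon_1+\dots+\varepsilon_i)$$
is an integer combination of $2\varepsilon_1,\alpha_1,\dots,\alpha_{i-1}$. So it lies in $\Gamma$, and by (4) it is a period. The weight
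$$\delta-\alpha_i=(\underbrace{2,\dots,2}_{i-1},1,1,0,\dots,0)$$
is also dominant.

Let $\lambda$ be any dominant weight. Since $p$ is odd, there is an $m\ge1$ such that $p$ divides the positive integer $\lambda_i-\lambda_{i+1}+2m$. Then (B) applies to $\lambda+m\delta$, and
$$\lambda\;\sim\;\lambda+m\delta\;\overset{\text{(B)}}{\sim}\;\lambda+m\delta-\alpha_i\;=\;(\lambda+\delta-\alpha_i)+(m-1)\delta\;\sim\;\lambda+\delta-\alpha_i .$$
The first and last steps hold because $\delta$ is a period. Thus $\delta-\alpha_i$ is a period too, and $\alpha_i=\delta-(\delta-\alpha_i)\in\Gamma$. ∎

*Proof of the Theorem.* Give a vector of weight $\nu$ and parity $s$ the *charge* $|\nu|+2s\in\mathbb Z/4$.

The group $G_0$ preserves parity. It also preserves degree, which is the weight of its central torus of scalar matrices. The elements of $\mathfrak g_{\pm1}$ change the degree by $\pm2$ and reverse the parity. Hence both $G_0$ and $\mathfrak g$ preserve charge, and every module is the direct sum of four submodules, one for each charge. An indecomposable module therefore has a single charge, and simple modules in the same block have equal charges. The charge of $L^s(\lambda)$ is $|\lambda|+2s$, which proves "only if".

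Conversely, suppose that $|\lambda|+2s\equiv|\mu|+2t\pmod4$. Then $|\lambda|\equiv|\mu|\pmod 2$, so $\lambda\sim\mu$ by Lemmas 2 and 3. Thus $L^s(\lambda)$ lies in the same block as $L^{t'}(\mu)$ for some $t'\in\mathbb Z/2$. Comparing charges gives $t'=t$.

Finally, the four listed representatives have charges $0,2,3,1$. ∎

**Example.** For $n=2$, the weights $(1,0)$ and $(2,1)$ are not linked in characteristic zero [B+]. In characteristic $p$ they are joined by
$$(1,0)\sim(p,0)\sim(p-1,1)\sim(2,1),$$
where the middle step is (B) and the outer steps iterate (A).
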